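\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\HTrc}{\mathsf{HTrc}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tl}{\mathit{tl}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\vend}{\mathsf{end}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\rng}{\mathsf{rng}}
\newcommand{\cm}{\mathsf{cm}}
\newcommand{\dm}{\mathsf{dm}}
\newcommand{\dM}{\mathsf{dM}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\valto}{\Rrightarrow}
\newcommand{\run}{\rightarrowtail}
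\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\hear}{\overset{G:(?k,\gamma)}{\rightsquigarrow}}
\newcommand{\done}[1]{{\downarrow_{#1}}}
\newcommand{\exqed}{\hfill$\blacktriangleleft$}

\title{Decentralized Monitors for Hyperproperties:\\ A Short Correctness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceto, Achilleos, Anastasiadi, Francalanza, Gorla and Wagemaker synthesize centralized and decentralized monitors from formulas of Hyper-$\mathsf{rec}$HML, and show that these monitors are weakly bisimilar, sound and violation complete. This paper gives a short, self-contained proof of that result, for the same formulas and the same monitors. We view each local monitor as a projection of a centralized one, and we write down in advance the state in which a round of communication must end. One invariant then replaces all reasoning about the order of messages. The proof also confirms the conjecture of Aceto et al.\ that broadcast permits decentralized monitoring of formulas with quantifiers inside greatest fixed points.
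\end{abstract}

\noindent\textbf{Keywords:} runtime verification, hyperlogics, monitor synthesis, weak bisimulation.

\section{Introduction}

In runtime verification, a \emph{monitor} reads an execution as it is produced and tries to decide whether it meets a specification. For a \emph{hyperproperty}~\cite{CS}, the answer depends on several traces together. When these traces arise at different locations, one can either hand them all to a centralized monitor, or place monitors at the locations and let them exchange messages.

Aceto et al.~\cite{conf,main} develop both options for the logic Hyper-$\mathsf{rec}$HML. Their main result is that \emph{the decentralized monitor synthesized from a formula is weakly bisimilar to the centralized one, and both are sound and violation complete}. Their proof, the only one we know of, passes through six conditions that make a synthesis `principled'. Verifying these conditions takes more than fifty lemmas~\cite[Appendix~B]{main}. Most of them concern scheduling: sends and receives commute, the communication paths of separate monitors can be merged, and a message does no harm if it reaches the monitor of an unrelated subformula.

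Our proof avoids these questions. Between two observations, \emph{all messages from a location have the same content}, namely the action just observed there. The outcome of each pending send or receive is therefore known beforehand, whoever its counterpart turns out to be. Replacing all of them by their outcomes gives the \emph{completion} of a monitor. Each communication step preserves the completion and consumes a send, and when no send is left the completion has been reached. A second simplification is to argue about centralized monitors in place of formulas. They contain neither quantifiers nor location variables, and the local monitors are their images under a map that commutes with substitution.

Our contributions are the following:
\begin{itemize}
\item a proof of the main result of~\cite{main} (Theorem~\ref{thm:main}) from four short lemmas, two on centralized and two on decentralized monitors, using no outside result except the Knaster--Tarski theorem; and
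\item by the same argument, a correct decentralized synthesis for all formulas without least fixed points (Corollary~\ref{cor:broadcast}), which confirms a conjecture in~\cite[Section~5]{main}.
\end{itemize}
Soundness and violation completeness are proved for the operational rules exactly as given in~\cite{main}. Two intermediate claims of that paper fail if read literally. Bisimilarity requires the convention, tacit there, that a centralized choice selects the summand for the observed action (Remark~\ref{rem:matching}). One of the six conditions, which our proof does not use, has to be restated (Remark~\ref{rem:convergence}).

\section{The Model and the Logic}

The logic, the monitors and the syntheses $\cm$, $\dm$ and $\dM$ are those of~\cite{main}; we recall every definition that we need.

Fix a finite set $\Act$ of at least two actions $a,b,c$, and a finite non-empty set $\Loc$ of locations $k,\ell$. The set $\HTrc$ of \emph{hypertraces} consists of the maps $T:\Loc\to\Act^\omega$. The letters $A,B$ denote maps $\Loc\to\Act$. We write $\hd(T):\Loc\to\Act$ for the first actions of $T$, and $\tl(T)$ for the hypertrace that remains after them.

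The logic Hyper-maxHML is the part of Hyper-$\mathsf{rec}$HML without least fixed points:
\[
\varphi::=\ttt\mid\ff\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\max x.\varphi\mid x\mid\exists\pi.\varphi\mid\forall\pi.\varphi\mid\pi=\pi'\mid\pi\neq\pi'\mid[a_\pi]\varphi\mid\langle a_\pi\rangle\varphi .
\]
Formulas are \emph{guarded}: a modality separates each bound occurrence of a recursion variable $x$ from its binder. The fragment PHyper-maxHML consists of the formulas built from quantifier-free ones by $\wedge$, $\vee$, $\forall$ and $\exists$.

Table~\ref{tab:logic} gives the semantics. The environment $\rho$ maps recursion variables to subsets of $\HTrc$, and $\sigma$ maps location variables to locations. Environments are partial maps, always assumed to be defined on the free variables at hand; we omit those that are irrelevant.

\begin{table}[ht]
\hrule
\begin{gather*}
\sem{\ttt}^\rho_\sigma=\HTrc\qquad \sem{\ff}^\rho_\sigma=\emptyset\qquad \sem{x}^\rho_\sigma=\rho(x)\qquad
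\sem{\max x.\varphi}^\rho_\sigma=\textstyle\bigcup\{S\mid S\subseteq\sem{\varphi}^{\rho[x\mapsto S]}_\sigma\}\\
\sem{\varphi\wedge\varphi'}^\rho_\sigma=\sem{\varphi}^\rho_\sigma\cap\sem{\varphi'}^\rho_\sigma\qquad
\sem{\varphi\vee\varphi'}^\rho_\sigma=\sem{\varphi}^\rho_\sigma\cup\sem{\varphi'}^\rho_\sigma\\
\sem{\forall\pi.\varphi}^\rho_\sigma=\textstyle\bigcap_{\ell\in\Loc}\sem{\varphi}^\rho_{\sigma[\pi\mapsto\ell]}\qquad
\sem{\exists\pi.\varphi}^\rho_\sigma=\bigcup_{\ell\in\Loc}\sem{\varphi}^\rho_{\sigma[\pi\mapsto\ell]}\\
\sem{\pi=\pi'}^\rho_\sigma=\{T\mid\sigma(\pi)=\sigma(\pi')\}\qquad
\sem{\pi\neq\pi'}^\rho_\sigma=\{T\mid\sigma(\pi)\neq\sigma(\pi')\}\\
\sem{[a_\pi]\varphi}^\rho_\sigma=\{T\mid\hd(T)(\sigma(\pi))\neq a\text{ or }\tl(T)\in\sem{\varphi}^\rho_\sigma\}\\
\sem{\langle a_\pi\rangle\varphi}^\rho_\sigma=\{T\mid\hd(T)(\sigma(\pi))=a\text{ and }\tl(T)\in\sem{\varphi}^\rho_\sigma\}
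\end{gather*}
\hrule
\caption{The meaning of formulas.}\label{tab:logic}
\end{table}

\section{Centralized Monitoring}

\subsection{Syntax and Operational Semantics}

Centralized monitors are the terms
\[
m::=v\mid a_\ell.m\mid m+m\mid m\otimes m\mid m\oplus m\mid\rec x.m\mid x,
\]
where $v$ ranges over the \emph{verdicts} $\yes$, $\no$ and $\vend$. The symbol $\odot$ stands for $\otimes$ or $\oplus$. Substitution avoids capture, the order of summands is immaterial, and all operators iterated over locations are ordered and bracketed in one fixed way.

\begin{table}[ht]
\hrule
\begin{gather*}
v\tr{A}v\qquad
\frac{A(\ell)=a}{a_\ell.m\tr{A}m}\qquad
\frac{A(\ell)\neq a}{a_\ell.m\tr{A}\vend}\ \text{(Mis)}\\[1ex]
\frac{m\{\rec x.m/x\}\tr{A}m'}{\rec x.m\tr{A}m'}\qquad
\frac{m\tr{A}m'}{m+n\tr{A}m'}\qquad
\frac{m\tr{A}m'\quad n\tr{A}n'}{m\odot n\tr{A}m'\odot n'}\\[2ex]
v\valto v\qquad
\frac{m\{\rec x.m/x\}\valto v}{\rec x.m\valto v}\qquad
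\frac{m\valto v}{m+n\valto v}\qquad
\frac{m\valto\vend\quad n\valto\vend}{m\odot n\valto\vend}\\[1ex]
\frac{m\valto\no}{m\otimes n\valto\no}\qquad
\frac{m\valto\yes\quad n\valto v}{m\otimes n\valto v}\qquad
\frac{m\valto\yes}{m\oplus n\valto\yes}\qquad
\frac{m\valto\no\quad n\valto v}{m\oplus n\valto v}
\end{gather*}
\hrule
\caption{Transitions and verdicts of centralized monitors (symmetric rules omitted).}\label{tab:central}
\end{table}

Table~\ref{tab:central} defines transitions and verdict evaluation. We call a transition \emph{matching} if it is derived without (Mis), and we put $V(m)=\{v\mid m\valto v\}$. A sum of prefixed terms has no verdict, and $V(m\odot n)$ is a monotone function of $V(m)$ and $V(n)$.

A monitor runs on a hypertrace by the steps $m\triangleright T\run m'\triangleright\tl(T)$, if $m\tr{\hd(T)}m'$, and $m\triangleright T\run v$, if $m\valto v$. It is \emph{sound} for $S\subseteq\HTrc$ if $m\triangleright T\run^*\yes$ implies $T\in S$ and $m\triangleright T\run^*\no$ implies $T\notin S$. It is \emph{violation complete} for $S$ if $T\notin S$ implies $m\triangleright T\run^*\no$.

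\subsection{From Formulas to Canonical Monitors}

The synthesis $\cm_\sigma$ translates the constructs $\ttt$, $\ff$, $x$, $\max x$, $\wedge$, $\vee$ into $\yes$, $\no$, $x$, $\rec x$, $\otimes$, $\oplus$, respectively. It translates $\pi=\pi'$ and $\pi\neq\pi'$ into $\yes$ if they hold under $\sigma$, and into $\no$ otherwise. The other clauses are
\begin{align*}
\cm_\sigma(\forall\pi.\varphi)&=\bigotimes_{\ell\in\Loc}\cm_{\sigma[\pi\mapsto\ell]}(\varphi),&
\cm_\sigma([a_\pi]\varphi)&=a_{\sigma(\pi)}.\cm_\sigma(\varphi)+\sum_{b\neq a}b_{\sigma(\pi)}.\yes,\\
\cm_\sigma(\exists\pi.\varphi)&=\bigoplus_{\ell\in\Loc}\cm_{\sigma[\pi\mapsto\ell]}(\varphi),&
\cm_\sigma(\langle a_\pi\rangle\varphi)&=a_{\sigma(\pi)}.\cm_\sigma(\varphi)+\sum_{b\neq a}b_{\sigma(\pi)}.\no.
\end{align*}
Thus $\cm_\sigma(\varphi)$ always belongs to the following class.

\begin{definition}
A monitor is \emph{canonical} if it is generated by
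\[
m::=\yes\mid\no\mid x\mid\rec x.m\mid m\odot m\mid\textstyle\sum_{a\in\Act}a_k.m_a
\]
and a prefix separates each bound occurrence of a variable from its binder. A term of the last form is a \emph{test at $k$}.
\end{definition}

A canonical monitor denotes a set $\sem{m}^\rho\subseteq\HTrc$: read $\yes,\no,x,\rec x,\otimes,\oplus$ as $\ttt,\ff,x,\max x,\wedge,\vee$ in Table~\ref{tab:logic}, and put
\[
\sem{\textstyle\sum_a a_k.m_a}^\rho=\{T\mid\tl(T)\in\sem{m_{\hd(T)(k)}}^\rho\}.
\]
Comparing the definitions clause by clause gives
\begin{equation}\label{eq:den}
\sem{\cm_\sigma(\varphi)}^\rho=\sem{\varphi}^\rho_\sigma .
\end{equation}
All clauses are monotone in $\rho$. By the Knaster--Tarski theorem~\cite{Tarski}, $\bigcup\{S\mid S\subseteq F(S)\}$ is a fixed point of $F$ whenever $F$ is a monotone map on a powerset. Hence $\rec x.m$ and its \emph{unfolding} $m\{\rec x.m/x\}$ have the same denotation.

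In a canonical monitor $m$, count the occurrences of $\mathsf{rec}$ that are not under a prefix. Unfolding an outermost one lowers this count, because the new copies all land under prefixes. Finitely many such unfoldings thus turn $m$ into its \emph{expansion}
\[
C[s_1,\dots,s_r],
\]
where the context $C$ is built from $\otimes$ and $\oplus$, and each \emph{leaf} $s_i$ is $\yes$, $\no$, a test or a free variable. The expansion has the same transitions, verdicts and denotation as $m$.

If some leaf is a variable, then $m$ has no transition. Otherwise, and in particular if $m$ is closed, $m$ has exactly one matching $A$-transition. Its target is
\[
m/A=C[s_1/A,\dots,s_r/A],\qquad\text{where } v/A=v\text{ and }\bigl(\textstyle\sum_a a_k.m_a\bigr)/A=m_{A(k)}.
\]
This monitor is canonical, and it is closed if $m$ is. Note that $(m\odot n)/A=(m/A)\odot(n/A)$.

\begin{lemma}\label{lem:basic}
Let $m$ be canonical.
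\begin{enumerate}
\item If $m\valto v$, then either $v=\yes$ and $\sem{m}^\rho=\HTrc$, or $v=\no$ and $\sem{m}^\rho=\emptyset$. In particular, $m$ has at most one verdict.
\item If $m/A$ is defined, then $V(m)\subseteq V(m/A)$.
\item If $m$ is closed, then $T\in\sem{m}$ if and only if $\tl(T)\in\sem{m/\hd(T)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $m$ by its expansion. The claims hold for leaves by definition, since tests and variables have no verdict. They are preserved by $\otimes$ and $\oplus$: the first by the verdict rules, the second by monotonicity, and the third because these operators denote intersection and union.
\end{proof}

For closed canonical $m$, let $m/T_{<i}$ be the monitor reached after $i$ matching transitions along $T$. The next lemma shows that (Mis) has no influence on acceptance and rejection.

\begin{lemma}\label{lem:runs}
Let $m$ be closed and canonical, and let $v\in\{\yes,\no\}$. Then $m\triangleright T\run^*v$ if and only if $m/T_{<i}\valto v$ for some $i$.
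\end{lemma}
\begin{proof}
Only the forward implication needs proof. Let $\sqsubseteq$ be the least relation between monitors and closed canonical monitors such that $m\sqsubseteq m$, $\vend\sqsubseteq m$, and $n_1\odot n_2\sqsubseteq m_1\odot m_2$ whenever $n_1\sqsubseteq m_1$ and $n_2\sqsubseteq m_2$. On $A$, a leaf $s$ can move only to $s/A$ or to $\vend$, so every $A$-successor $n'$ of $m$ satisfies $n'\sqsubseteq m/A$. By induction on $\sqsubseteq$, the same holds for the $A$-successors of any $n\sqsubseteq m$. Thus, after $i$ transitions, every run of $m$ on $T$ is in a state $n\sqsubseteq m/T_{<i}$. Finally, $n\valto v$ implies $m/T_{<i}\valto v$, again by induction on $\sqsubseteq$, as no rule derives $\yes$ or $\no$ from a premise with verdict $\vend$.
\end{proof}

\begin{theorem}[Centralized correctness]\label{thm:central}
Every closed canonical monitor $m$ is sound and violation complete for $\sem{m}$. In particular, $\cm_\emptyset(\varphi)$ is sound and violation complete for $\sem{\varphi}$, for every closed $\varphi$ in Hyper-maxHML.
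\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{lem:runs}, Lemma~\ref{lem:basic}(1) applied to $m/T_{<i}$, and $i$ applications of Lemma~\ref{lem:basic}(3).

For violation completeness, let $K(m)$ be the set of all $T$ such that $m/T_{<i}\valto\no$ holds for no $i$. We need $K(m)\subseteq\sem{m}$. We prove, by structural induction on a possibly open canonical $m$, that
\[
K(m\theta)\subseteq\sem{m}^{K\circ\theta}
\]
for every substitution $\theta$ of closed canonical monitors for the free variables of $m$. The cases $\yes$, $\no$ and $x$ are immediate.
\begin{itemize}
\item For $\otimes$ and $\oplus$, use $K(n\otimes n')\subseteq K(n)\cap K(n')$ and $K(n\oplus n')\subseteq K(n)\cup K(n')$. The latter holds because, if both $n$ and $n'$ reject $T$, they do so at a common index by Lemma~\ref{lem:basic}(2).
\item For $m=\sum_a a_k.m_a$, use that $T\in K(m\theta)$ implies $\tl(T)\in K(m_{\hd(T)(k)}\theta)$.
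\item For $m=\rec x.n$, let $\theta'=\theta[x\mapsto m\theta]$ and $S=K(m\theta)$. The unfolding of $m\theta$ is $n\theta'$, so $S=K(n\theta')\subseteq\sem{n}^{(K\circ\theta)[x\mapsto S]}$ by the induction hypothesis. Hence $S\subseteq\sem{m}^{K\circ\theta}$.
\end{itemize}
The statement about formulas follows from~\eqref{eq:den}.
\end{proof}

\section{Decentralized Monitoring}

\subsection{Syntax and Operational Semantics}

Decentralized monitors $M$ and local monitors $p$ are the terms
\begin{align*}
M&::=[p]_\ell\mid M\wedge M\mid M\vee M,\\
p&::=v\mid a.p\mid(!G,\gamma).p\mid(?G,\gamma).p\mid p+p\mid p\odot p\mid\rec x.p\mid x.
\end{align*}
Here $G\subseteq\Loc$, and $\gamma$ belongs to a finite set of messages that includes $\Act$. The prefix $(!G,\gamma)$ sends $\gamma$ to the group $G$, and $(?G,\gamma)$ receives $\gamma$ from a member of $G$. The subterms $[p]_\ell$ are the \emph{components} of $M$, and $\diamond$ stands for $\wedge$ or $\vee$.

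Table~\ref{tab:decentral} gives the transitions. A local monitor is \emph{idle} if it has no send or receive transition; thus $p\odot q$ is idle exactly when both $p$ and $q$ are. A decentralized monitor is idle if the local monitors of all its components are. A \emph{communication step} $M\to N$ is a transition with a label of the form $k:(!G,\gamma)$.

\begin{table}[ht]
\hrule
\begin{gather*}
v\tr{a}v\qquad a.p\tr{a}p\qquad (!G,\gamma).p\tr{(!G,\gamma)}p\qquad
\frac{k\in G}{(?G,\gamma).p\tr{(?k,\gamma)}p}\\[1ex]
\frac{p\{\rec x.p/x\}\tr{\lambda}p'}{\rec x.p\tr{\lambda}p'}\qquad
\frac{p\tr{\lambda}p'}{p+q\tr{\lambda}p'}\qquad
\frac{p\tr{a}p'\quad q\tr{a}q'}{p\odot q\tr{a}p'\odot q'}\qquad
\frac{p\tr{(!G,\gamma)}p'}{p\odot q\tr{(!G,\gamma)}p'\odot q}\\[1ex]
\frac{p\tr{(?k,\gamma)}p'\quad q\tr{(?k,\gamma)}q'}{p\odot q\tr{(?k,\gamma)}p'\odot q'}\qquad
\frac{p\tr{(?k,\gamma)}p'\quad q\text{ has no $(?k,\gamma)$-transition}}{p\odot q\tr{(?k,\gamma)}p'\odot q}
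\end{gather*}
\hrule
\begin{gather*}
\frac{\ell\in G\quad p\tr{(?k,\gamma)}p'}{[p]_\ell\hear[p']_\ell}\qquad
\frac{\ell\notin G\text{, or $p$ has no $(?k,\gamma)$-transition}}{[p]_\ell\hear[p]_\ell}\\[1ex]
\frac{M\hear M'\quad N\hear N'}{M\diamond N\hear M'\diamond N'}\qquad
\frac{p\tr{(!G,\gamma)}p'}{[p]_k\tr{k:(!G,\gamma)}[p']_k}\qquad
\frac{M\tr{k:(!G,\gamma)}M'\quad N\hear N'}{M\diamond N\tr{k:(!G,\gamma)}M'\diamond N'}\\[1ex]
\frac{p\tr{A(\ell)}p'}{[p]_\ell\tr{A}[p']_\ell}\qquad
\frac{p\text{ is idle and has no $A(\ell)$-transition}}{[p]_\ell\tr{A}[\vend]_\ell}\qquad
\frac{M\tr{A}M'\quad N\tr{A}N'}{M\diamond N\tr{A}M'\diamond N'}
\end{gather*}
\hrule
\caption{Transitions of local and decentralized monitors (symmetric rules omitted). The label $\lambda$ is of the form $a$, $(!G,\gamma)$ or $(?k,\gamma)$.}\label{tab:decentral}
\end{table}

Local monitors are evaluated by the verdict rules of Table~\ref{tab:central}. A component $[p]_\ell$ has the verdicts of $p$, and $\wedge$ and $\vee$ obey the verdict rules of $\otimes$ and $\oplus$. Runs are defined as in the centralized case, with the additional step $M\triangleright T\run N\triangleright T$ whenever $M\to N$. The definitions of $V$, soundness and violation completeness carry over.

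\subsection{Distributing Canonical Monitors Correctly}

We compare the two kinds of monitor by the notion of~\cite[Section~4.2]{main}.

\begin{definition}\label{def:bisim}
A relation $\mathcal R$ between decentralized and centralized monitors is a \emph{weak bisimulation} if $M\mathrel{\mathcal R}m$ implies:
\begin{enumerate}
\item $m\valto v$ if and only if $M\to^*N\valto v$ for some $N$;
\item if $M\tr{A}N$, then $m\tr{A}n$ for some $n$ with $N\mathrel{\mathcal R}n$;
\item if $M\to N$, then $N\mathrel{\mathcal R}m$;
\item if $m\tr{A}n$ is matching, then $M\to^*\tr{A}\to^*N$ for some $N$ with $N\mathrel{\mathcal R}n$.
\end{enumerate}
Monitors related by such an $\mathcal R$ are \emph{weakly bisimilar}.
\end{definition}

\begin{remark}\label{rem:matching}
The restriction to matching transitions is tacit in~\cite{main}. That paper uses that synthesized monitors move only to synthesized monitors, which (Mis) violates: for $\Loc=\{1\}$ and $\Act=\{a,b\}$, the monitor $\cm_\emptyset(\exists\pi.[a_\pi]\ttt)=a_1.\yes+b_1.\yes$ can always move to $\vend$. Its decentralized counterpart $[a.(!\emptyset,a).\yes+b.(!\emptyset,b).\yes]_1$ never reports $\vend$, so the restriction in clause~4 is necessary. We impose no restriction on runs.\exqed
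\end{remark}

We first describe the states that occur between two observations. The \emph{threads} of a local monitor $p\odot q$ are those of $p$ and those of $q$; any other local monitor is its own only thread. The threads of $M$ \emph{at $\ell$} are the threads of the $p$ such that $[p]_\ell$ is a component of $M$. Threads and components are always understood as occurrences.

\begin{definition}\label{def:consistent}
A decentralized monitor $M$ is \emph{$A$-consistent} if, for each $\ell$, every thread at $\ell$ is
\begin{itemize}
\item idle; or
\item a \emph{sender} $(!H,A(\ell)).p$, with $p$ idle; or
\item a \emph{receiver} $\sum_{a\in\Act}(?\{k\},a).p_a$ from some $k\neq\ell$, with all $p_a$ idle, that has a \emph{partner}: a sender of $M$ at $k$ whose group contains $\ell$.
\end{itemize}
To \emph{resolve} a sender is to replace it by $p$, and to resolve a receiver is to replace it by $p_{A(k)}$. The \emph{completion} $M\done{A}$ is the idle monitor obtained by resolving all senders and receivers.
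\end{definition}

The following lemma contains all our reasoning about communication.

\begin{lemma}[Communication]\label{lem:comm}
Let $M$ be $A$-consistent.
\begin{enumerate}
\item If $M\to N$, then $N$ is $A$-consistent and has fewer senders, $N\done{A}=M\done{A}$, and $V(M)\subseteq V(N)$.
\item If $M\neq M\done{A}$, then $M$ has a communication step, and has no $B$-transition for any $B$.
\item Every maximal sequence of communication steps from $M$ is finite and ends in $M\done{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Table~\ref{tab:decentral}, a communication step fires one sender $(!H,A(k)).p$, in a component at some location $k$. In every other component located in $H$, all threads that can receive $A(k)$ from $k$ do so. These are precisely the receivers from $k$, and each becomes its branch $p_{A(k)}$. Nothing else changes. So \emph{the step resolves one sender and some receivers}.

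Resolving creates only idle threads. Hence the number of senders drops, and resolving the remaining senders and receivers yields $M\done{A}$. A receiver that had the fired sender as a partner is located in $H\setminus\{k\}$, hence in another component, and has been resolved. Every remaining receiver therefore keeps its partner, and $N$ is $A$-consistent. The replaced threads had no verdict, so $V(M)\subseteq V(N)$ by monotonicity.

(2) The monitor $M$ has a sender or a receiver, and so in either case a sender. This sender can fire, since every decentralized monitor has a $\rightsquigarrow$-transition for every label. Its component has no $B$-transition: the local monitor is not idle, and it cannot perform an action, because all its threads would have to take part. Thus $M$ has no $B$-transition.

(3) The sequence is finite by (1), and its last monitor is $M\done{A}$ by (1) and (2).
\end{proof}

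Notice that a receiver may be served by a sender from an unrelated part of $M$. This needs no separate treatment, because every sender at $k$ carries $A(k)$.

We now distribute a canonical monitor $m$ over a non-empty set $G\subseteq\Loc$ that contains all locations tested in $m$. For $\ell\in G$, the \emph{projection} $m|^G_\ell$ leaves verdicts and variables unchanged, commutes with $\mathsf{rec}$ and $\odot$, and translates tests as follows:
\begin{equation}\label{eq:proj}
\Bigl(\sum_{a}a_k.m_a\Bigr)\Big|^G_\ell=
\begin{cases}
\sum_{a}a.(!(G\setminus\{\ell\}),a).(m_a|^G_\ell)&\text{if }\ell=k,\\[1ex]
\sum_{c}c.\sum_{a}(?\{k\},a).(m_a|^G_\ell)&\text{if }\ell\neq k.
\end{cases}
\end{equation}
All sums range over $\Act$. We put $D_G(m)=\bigvee_{\ell\in G}[m|^G_\ell]_\ell$.

\begin{definition}\label{def:impl}
Let $\lhd$ be the least relation between decentralized and canonical monitors such that
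\begin{enumerate}
\item[(i)] $D_G(m)\lhd m$, for all $m$ and $G$ as above;
\item[(ii)] $[v]_\ell\lhd m$ if $m\valto v$;
\item[(iii)] $M\wedge N\lhd m\otimes n$ and $M\vee N\lhd m\oplus n$ if $M\lhd m$ and $N\lhd n$.
\end{enumerate}
\end{definition}

\begin{lemma}[Observation]\label{lem:obs}
Let $M\lhd m$.
\begin{enumerate}
\item $M$ is idle and $V(M)=V(m)$.
\item For every $A$, there is exactly one $N$ with $M\tr{A}N$. This $N$ is $A$-consistent, and $N\done{A}\lhd m/A$ whenever $m/A$ is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on Definition~\ref{def:impl}.

(i) Let $C[s_1,\dots,s_r]$ be the expansion of $m$. Projection commutes with substitution, so $m|^G_\ell$ unfolds to $C[s_1|^G_\ell,\dots,s_r|^G_\ell]$. These unfoldings do not affect idleness, verdicts or action transitions. Each $s_i|^G_\ell$ is idle and has the verdicts of $s_i$. Hence every projection of a canonical monitor is idle and has the verdicts of that monitor. Claim~1 follows, since a disjunction of monitors with the same set of verdicts again has that set.

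If some $s_i$ is a variable, then every component moves to $\vend$, so $N$ is idle, and $m/A$ is undefined. Otherwise, the component at $\ell$ has exactly one $A$-transition, in which all the $s_i|^G_\ell$ move. A verdict stays as it is. By~\eqref{eq:proj}, a test $s_i=\sum_a a_k.m_a$ gives rise to
\[
(!(G\setminus\{k\}),A(k)).(m_{A(k)}|^G_k)\ \text{ at }k,
\qquad
\textstyle\sum_a(?\{k\},a).(m_a|^G_\ell)\ \text{ at each }\ell\in G\setminus\{k\}.
\]
The continuations are projections, hence idle. The first thread is present because $k\in G$, and it is a partner of all the others. So $N$ is $A$-consistent. At every $\ell\in G$, resolving the displayed thread gives $(s_i/A)|^G_\ell$. Therefore $N\done{A}=D_G(m/A)\lhd m/A$.

(ii) The monitor $[v]_\ell$ is idle and is its own only $A$-successor. Lemma~\ref{lem:basic} gives $V(m)=\{v\}$, and also $m/A\valto v$ when $m/A$ is defined.

(iii) The operators $\wedge,\vee$ have the verdict rules of $\otimes,\oplus$. Idleness, $A$-transitions, completion and $m/A$ are determined separately on the two operands. A combination $N_1\diamond N_2$ of $A$-consistent monitors is $A$-consistent, as each receiver has a partner in its own operand. Both claims thus follow from the induction hypothesis.
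\end{proof}

\begin{theorem}\label{thm:distribute}
If $M\lhd m$ and $m$ is closed, then $M$ and $m$ are weakly bisimilar, and $M$ is sound and violation complete for $\sem{m}$.
\end{theorem}
\begin{proof}
Let $N\mathrel{\mathcal R}n$ hold if $n$ is closed and, for some $A$, the monitor $N$ is $A$-consistent and $N\done{A}\lhd n$. Being idle, $M$ is $A$-consistent and is its own completion, so $M\mathrel{\mathcal R}m$. We check Definition~\ref{def:bisim} for a pair $N\mathrel{\mathcal R}n$ with witness $A$.
\begin{enumerate}
\item If $N\to^*N'$, then $N'\to^*N\done{A}$ and $V(N')\subseteq V(N\done{A})$, by Lemma~\ref{lem:comm}. So the verdicts that $N$ can reach by communicating are exactly those of $N\done{A}$. By Lemma~\ref{lem:obs}(1), these are the verdicts of $n$.
\item If $N\tr{B}N'$, then $N=N\done{A}$ by Lemma~\ref{lem:comm}(2). Hence $N'\mathrel{\mathcal R}n/B$ by Lemma~\ref{lem:obs}(2).
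\item This is Lemma~\ref{lem:comm}(1).
\item The only matching $B$-transition of $n$ leads to $n/B$. Lemmas~\ref{lem:comm}(3) and~\ref{lem:obs}(2) give $N\to^*N\done{A}\tr{B}N'$ with $N'\mathrel{\mathcal R}n/B$.
\end{enumerate}
Now let $v\in\{\yes,\no\}$. Clauses 1--3 turn a run $M\triangleright T\run^*v$, step by step, into a run $m\triangleright T\run^*v$. Conversely, a run $m\triangleright T\run^*v$ may be taken to use only matching transitions, by Lemma~\ref{lem:runs}; clauses 4 and~1 then turn it into a run $M\triangleright T\run^*v$. Theorem~\ref{thm:central} completes the proof.
\end{proof}

\subsection{From Formulas to Decentralized Monitors}

It remains to recognize the synthesis of~\cite[Section~4.3]{main} as an instance of $\lhd$. For a quantifier-free formula $\psi$, the local monitor $\dm^\ell_\sigma(\psi)$ is defined by the same clauses as $\cm_\sigma(\psi)$, except for the modalities. With $k=\sigma(\pi)$ and $H=\rng(\sigma)\setminus\{\ell\}$, where $\rng$ denotes the range,
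\[
\dm^\ell_\sigma([a_\pi]\psi)=
\begin{cases}
a.(!H,a).\dm^\ell_\sigma(\psi)+\sum_{b\neq a}b.(!H,b).\yes&\text{if }\ell=k,\\[1ex]
\sum_{c}c.\bigl((?\{k\},a).\dm^\ell_\sigma(\psi)+\sum_{b\neq a}(?\{k\},b).\yes\bigr)&\text{if }\ell\neq k.
\end{cases}
\]
The clause for $\langle a_\pi\rangle\psi$ has $\no$ in place of $\yes$. On PHyper-maxHML, with $\psi$ quantifier-free and $\ell_0$ a fixed location, the synthesis is
\begin{gather*}
\dM_\sigma(\forall\pi.\varphi)=\bigwedge_{\ell\in\Loc}\dM_{\sigma[\pi\mapsto\ell]}(\varphi),\qquad
\dM_\sigma(\exists\pi.\varphi)=\bigvee_{\ell\in\Loc}\dM_{\sigma[\pi\mapsto\ell]}(\varphi),\\
\dM_\sigma(\varphi\diamond\varphi')=\dM_\sigma(\varphi)\diamond\dM_\sigma(\varphi'),\qquad
\dM_\sigma(\psi)=
\begin{cases}
\bigvee_{\ell\in\rng(\sigma)}[\dm^\ell_\sigma(\psi)]_\ell&\text{if }\sigma\neq\emptyset,\\
[v]_{\ell_0}&\text{if }\sigma=\emptyset,\ \cm_\sigma(\psi)\valto v.
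\end{cases}
\end{gather*}
The last two clauses overlap on quantifier-free conjunctions and disjunctions; our results hold for either choice. If $\varphi$ has no free recursion variables, then $\dM_\sigma(\varphi)$ is defined. Indeed, a closed quantifier-free $\psi$ has no modality, so the expansion of $\cm_\emptyset(\psi)$ has only $\yes$ and $\no$ as leaves, and hence has a verdict.

Comparing $\dm$ with~\eqref{eq:proj} shows that $\dm^\ell_\sigma(\psi)=\cm_\sigma(\psi)|^{\rng(\sigma)}_\ell$ for $\ell\in\rng(\sigma)$. The two cases of $\dM_\sigma(\psi)$ are therefore instances of (i) and (ii) in Definition~\ref{def:impl}, and the other clauses are covered by (iii). By induction on $\varphi$,
\begin{equation}\label{eq:impl}
\dM_\sigma(\varphi)\lhd\cm_\sigma(\varphi)\qquad\text{whenever $\dM_\sigma(\varphi)$ is defined.}
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\varphi$ be a formula of PHyper-maxHML without free recursion variables, and let $\sigma$ be defined on its free location variables. Then $\dM_\sigma(\varphi)$ and $\cm_\sigma(\varphi)$ are weakly bisimilar, and both are sound and violation complete for $\sem{\varphi}_\sigma$.
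\end{theorem}
\begin{proof}
Apply Theorems~\ref{thm:central} and~\ref{thm:distribute}, using~\eqref{eq:den} and~\eqref{eq:impl}.
\end{proof}

Theorem~\ref{thm:distribute} does not depend on where quantifiers occur in a formula. Taking $G=\Loc$ in Definition~\ref{def:impl}(i), so that every message is broadcast, we obtain the extension conjectured in~\cite[Section~5]{main}.

\begin{corollary}[Broadcast]\label{cor:broadcast}
For every closed $\varphi$ in Hyper-maxHML, the monitor $D_\Loc(\cm_\emptyset(\varphi))$ is weakly bisimilar to $\cm_\emptyset(\varphi)$, and it is sound and violation complete for $\sem{\varphi}$.\qed
\end{corollary}

We have not needed principled syntheses. Still, five of their six defining conditions, and a corrected form of the sixth, can be read off our lemmas.

\begin{corollary}\label{cor:principled}
Let $M_0=\dM_\sigma(\varphi)$ be defined, and let $m=\cm_\sigma(\varphi)$. Then $V(M_0)=V(m)$ \emph{(Verdict Agreement)}, and $M_0$ has an $A$-transition for every $A$ \emph{(Reactivity)}. Moreover, whenever $M_0\tr{A}M_1\to^*M$, the following hold.
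\begin{description}
\item[Verdict Irrevocability:] if $M\to^*N$, then $V(M)\subseteq V(N)$.
\item[Bounded Communication:] $M\to^*N$ for some idle $N$.
\item[Processing-Communication Alternation:] $M_0$ is idle, and if $M$ has a communication step, then it has no $B$-transition for any $B$.
\item[Convergence:] if $M$ is idle and $m\tr{A}m'$ is matching, then $M\lhd m'$.
\end{description}
\end{corollary}
\begin{proof}
By~\eqref{eq:impl}, Lemma~\ref{lem:obs} gives the claims about $M_0$. It also shows that $M_1$ is $A$-consistent, with $M_1\done{A}\lhd m/A$ when $m/A$ is defined. By Lemma~\ref{lem:comm}(1), $M$ is $A$-consistent with the same completion as $M_1$. The first three items now follow from parts (1), (3) and (2) of that lemma. For the last, an idle $M$ equals its completion.
\end{proof}

\begin{remark}\label{rem:convergence}
The sixth condition of~\cite{main}, Formula Convergence, asks for $M=\dM_{\sigma'}(\varphi')$ when $M$ is idle and $m'=\cm_{\sigma'}(\varphi')$. This equality can fail. Take $\Loc=\{1,2\}$, $\sigma=\emptyset$, $\varphi=\forall\pi.\langle a_\pi\rangle\ttt$ and $A(1)=a\neq A(2)$. Then $m'=\yes\otimes\no=\cm_\emptyset(\ttt\wedge\ff)$, but $M=[\yes]_1\wedge[\no]_2$ is not synthesized from any formula. Indeed, a synthesized monitor $[v]_\ell\wedge[v']_{\ell'}$ comes from a conjunction or from a universal quantifier. In the first case $\ell=\ell'$. In the second, each of the two environments has a single location in its range, so they satisfy the same equalities and $v=v'$.\exqed
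\end{remark}

\section{Conclusion}

The decentralized synthesis of Aceto et al.\ is correct for two reasons: each waiting receiver has a sender, and all senders at a location agree. Once these facts form one invariant of the whole monitor, the result of a round of communication has an explicit description, and there is no need to compare schedules. Since the argument is about monitors, it also covers formulas that mix quantifiers and greatest fixed points.

\paragraph{Future work.}
Corollary~\ref{cor:broadcast} keeps a copy of the entire centralized monitor at every location, and it would be useful to know how much of this replication can be avoided. Our invariant also relies on the locations observing their actions in lockstep; an asynchronous model would need an invariant that covers several rounds at once.

\paragraph{Related Work.}
The closest work is~\cite{conf,main}, to which the framework and the main theorem are due. Several ingredients of our proof appear in~\cite[Appendix~B]{main}: the shapes of threads (as `relevant' monitors), the facts that a sender transmits its last observation and that a receive has a corresponding send, and the count of pending sends. There they support commutation and path-merging arguments. What we add is their combination into Definition~\ref{def:consistent}, the completion that makes those arguments unnecessary, and the factorization of the synthesis through canonical monitors. The fixed-point argument in Theorem~\ref{thm:central} is that of~\cite[Section~3.2]{main}, moved from formulas to monitors. Parallel monitors for linear-time recHML come from Aceto, Achilleos, Francalanza, Ing\'olfsd\'ottir and Lehtinen~\cite{POPL}.

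The general techniques are well known. Park and Dill~\cite{PD} verify protocols through a function that completes unfinished transactions. The cones and foci method of Groote and Springintveld~\cite{GS}, developed further by Fokkink, Pang and van de Pol~\cite{FPP}, proves bisimilarity by showing that internal steps preserve an abstract state and lead to a state that matches the specification directly. Our completion plays both roles. The monitor $m/A$ is a derivative in the sense of Brzozowski~\cite{Brz}, and~\eqref{eq:proj} is a simple form of endpoint projection~\cite{CHY}.

\begin{thebibliography}{99}

\bibitem{conf}
L.~Aceto, A.~Achilleos, E.~Anastasiadi, A.~Francalanza, D.~Gorla and J.~Wagemaker.
Centralized vs decentralized monitors for hyperproperties.
In \emph{CONCUR 2024}, LIPIcs 311, 4:1--4:19, 2024.

\bibitem{main}
L.~Aceto, A.~Achilleos, E.~Anastasiadi, A.~Francalanza, D.~Gorla and J.~Wagemaker.
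Centralized vs.\ decentralized monitors for hyperproperties.
\emph{ACM Transactions on Computational Logic} 27(1), 2026. doi:10.1145/3767738.
Our section references and remarks concern the extended version, arXiv:2405.12882.

\bibitem{POPL}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen.
Adventures in monitorability: from branching to linear time and back again.
\emph{Proceedings of the ACM on Programming Languages} 3(POPL), Article~52, 2019.

\bibitem{Brz}
J.~A. Brzozowski.
Derivatives of regular expressions.
\emph{Journal of the ACM} 11(4), 481--494, 1964.

\bibitem{CHY}
M.~Carbone, K.~Honda and N.~Yoshida.
Structured communication-centered programming for web services.
\emph{ACM Transactions on Programming Languages and Systems} 34(2), 2012.

\bibitem{CS}
M.~R. Clarkson and F.~B. Schneider.
Hyperproperties.
\emph{Journal of Computer Security} 18(6), 1157--1210, 2010.

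\bibitem{FPP}
W.~Fokkink, J.~Pang and J.~van de Pol.
Cones and foci: a mechanical framework for protocol verification.
\emph{Formal Methods in System Design} 29(1), 1--31, 2006.

\bibitem{GS}
J.~F. Groote and J.~Springintveld.
Focus points and convergent process operators: a proof strategy for protocol verification.
\emph{Journal of Logic and Algebraic Programming} 49, 31--60, 2001.

\bibitem{PD}
S.~Park and D.~L. Dill.
Verification of cache coherence protocols by aggregation of distributed transactions.
\emph{Theory of Computing Systems} 31(4), 355--376, 1998.

\bibitem{Tarski}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5(2), 285--309, 1955.

\end{thebibliography}

\end{document}
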